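\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}
\usepackage[top=.9in, bottom=.9in, left=.9in, right=.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\TD}{\mathrm{TD}}

\begin{document}
\title{A Short Proof for Optimal Combinatorial Batch Codes\\ from Block Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A combinatorial batch code (CBC) places $N$ copies of $n$ items on $m$ servers so that any $k$ items can be read from $k$ different servers. Silberstein and G\'al proved that the blocks and groups of a resolvable transversal design $\TD(q-1,q)$ form a CBC with $n=q^2+q-1$, $m=q^2-q$ and $k=m-1$, whose storage $N=q^3-q$ is the least possible. Their proof is a case analysis over the parallel classes of the design.

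We replace this analysis by a single count of incidences, which does not use resolvability, and we prove optimality directly. The same method gives all the uniform codes of Silberstein and G\'al. We also show that one of these codes, which they proved to be within one item of optimal, is optimal.
\end{abstract}

\section{Introduction}

Ishai, Kushilevitz, Ostrovsky and Sahai~\cite{IKOS04} defined batch codes as a way of spreading a database over several servers so that a request for many items puts only a small load on each server. We consider the replication based version, studied by Paterson, Stinson and Wei~\cite{PSW09}, with one read per server.

{\bf Combinatorial Batch Codes:}
Let $n\geq m\geq k$. An $(n,N,k,m)$-CBC assigns each of $n$ items to some of $m$ servers, using $N$ copies in all, so that any $k$ distinct items can be read from $k$ distinct servers. The least possible $N$ is written $N(n,k,m)$, and a code that achieves it is \emph{optimal}. Some of the known values are listed below.

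\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|}
\hline
range & $N(n,k,m)$ & references\\ \hline\hline
$m=k$ & $kn-k(k-1)$ & \cite{PSW09}\\ \hline
$n=m+1$ & $m+k$ & \cite{PSW09}\\ \hline
$n\geq (k-1)\binom{m}{k-1}$ & $kn-(k-1)\binom{m}{k-1}$ & \cite{PSW09}\\ \hline
$\binom{m}{k-2}\leq n\leq (k-1)\binom{m}{k-1}$ & $n(k-1)-\Big\lfloor\frac{(k-1)\binom{m}{k-1}-n}{m-k+1}\Big\rfloor$ & \cite{RuRo08,BRR12,BuTu11}\\[3pt] \hline
\end{tabular}
\end{center}

Put $U_{m,k,s}=(k-1)\binom{m}{s}/\binom{k-1}{s}$ for $1\leq s\leq k-1$. Bhattacharya, Ruj and Roy~\cite{BRR12} showed that if $n\leq U_{m,k,k-1}$ and $s$ is least with $n\leq U_{m,k,s}$, then
\begin{equation}
\label{eq:lower}
N(n,k,m)\geq ns-\left\lfloor\frac{(k-s)(U_{m,k,s}-n)}{m-k+1}\right\rfloor .
\end{equation}
The main theorem of Silberstein and G\'al~\cite[Section 3]{SG16} says that for every prime power $q\geq 3$, a resolvable transversal design $\TD(q-1,q)$ gives a code attaining~(\ref{eq:lower}). In particular,
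\begin{equation}
\label{eq:main}
N(q^2+q-1,\;q^2-q-1,\;q^2-q)=q^3-q .
\end{equation}
To show that every batch can be retrieved, they use four lemmas on parallel classes and then distinguish three cases, with further subcases, according to the largest number of requested blocks in one class. Their results are quoted in later work~\cite{Sil14,SE15,ZYS18}, but we know of no other proof.

{\bf Uniform Combinatorial Batch Codes:}
A CBC is \emph{$c$-uniform} if every item has exactly $c$ copies. Here one fixes $m$, $c$ and $k$, and calls a code \emph{optimal} if it has the largest possible number $n(m,c,k)$ of items. For $c\leq k-1$ it is known~\cite{PSW09} that
\begin{equation}
\label{eq:uniform}
n(m,c,k)\leq \lfloor U_{m,k,c}\rfloor .
\end{equation}
Four uniform families appear in~\cite[Section 4]{SG16}. Two of them attain~(\ref{eq:uniform}), and the other two miss it by $q-2$ and by $1$. One family comes from affine planes. The three others come from transversal designs and depend on the case analysis above or on a variant of it.

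{\bf Our results:}
We give a short proof of the theorem of Silberstein and G\'al, using no outside result except Hall's theorem. Call both the blocks and the groups of the design \emph{lines}. A family of lines that violates Hall's condition must miss two points $a$ and $b$. Of the $q+1$ lines through any other point, the family cannot use those leading to $a$ and to $b$. So, apart from a few points on the line $ab$, every point is covered at most $q-1$ times, while every line covers at least $q-1$ points. The exceptions are too few to make room for one extra line, and so there is no violation.

We obtain the following.
\begin{itemize}
\item The main theorem of~\cite{SG16}, including~(\ref{eq:main}), for every $\TD(q-1,q)$, resolvable or not (Theorems~\ref{thm:code} and~\ref{thm:optimal}).
\item The four uniform families of~\cite{SG16} (Theorems~\ref{thm:affine}, \ref{thm:uniform} and~\ref{thm:punctured}).
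\item The exact value $n(q^2-q,\,q-1,\,q^2-q-1)=q^2+q-3$, which closes the gap of $1$ left in~\cite{SG16} (Theorem~\ref{thm:gap}). The case $q=3$ follows from the formula $n(m,2,5)=\lfloor m^2/4\rfloor$ of~\cite{BaBh14}. For $q\geq4$ we have not found this value in the literature.
\end{itemize}

All five constructions below are due to Silberstein and G\'al, and we keep their numbering. Our count adapts the textbook deduction, from Hall's theorem, that a regular bipartite graph has a perfect matching. Matchings in the incidence graph of a symmetric design with some points and blocks removed are studied in~\cite{SAM22,HMTW26}, in the latter paper by a weighted count of this kind. Our bounds on arbitrary codes start from the observation behind~(\ref{eq:lower}) and~(\ref{eq:uniform}), that at most $k-1$ items can be confined to $k-1$ servers~\cite{PSW09,BRR12}.

Section~\ref{sec:prelim} recalls Hall's condition and the designs. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:uniform} treats the uniform codes.

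\section{Preliminaries}
\label{sec:prelim}

As in~\cite{PSW09}, we regard servers as points and represent an item by the set of servers that store it. Retrieving a batch then means choosing distinct representatives for its sets. Hall's theorem~\cite{Hall35} therefore takes the following form.

\begin{lemma}[Hall's condition]
\label{lm:hall}
Every batch of $k$ items can be retrieved if and only if, for every family $R$ of at most $k$ items, the union of $R$ has at least $|R|$ points.
\end{lemma}

Throughout, $q\geq 3$ is an integer. A \emph{transversal design} $\TD(q-1,q)$ has $q^2-q$ points, partitioned into $q-1$ \emph{groups} of size $q$, and a family of subsets called \emph{blocks}. Each block consists of one point from every group, and two points from different groups lie in exactly one block. Thus there are $q^2$ blocks, one for each choice of a point from each of two fixed groups. Likewise a point lies in $q$ blocks, one for each point of a fixed other group.

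A \emph{line} is a block or a group. There are $q^2+q-1$ lines, and they have the following properties.
\begin{itemize}
\item[(A)] Two distinct points $x,y$ lie on exactly one line, denoted by $xy$.
\item[(B)] Every point lies on $q+1$ lines.
\item[(C)] Every line has $q-1$ or $q$ points.
\end{itemize}

An \emph{affine plane} of order $q$ has $q^2$ points and $q^2+q$ lines of size $q$, with exactly one line through any two points. It too has $q+1$ lines through every point.

Both designs exist when $q$ is a prime power. The plane $\mathbb{F}_q^2$ is an affine plane of order $q$. Deleting the points of one vertical line leaves a $\TD(q-1,q)$ whose groups are the other vertical lines.

\section{Optimal CBCs from Transversal Designs}
\label{sec:main}

We recall the code, verify Hall's condition for it, and then show that no code with the same $n$, $k$ and $m$ uses less storage.

\textbf{Construction I:}
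Given a $\TD(q-1,q)$, the code $\cC_{\TD}(q)$ has the points as its servers and the lines as its items.

\begin{example}
For $q=3$ the items are the groups $\{1,2,3\}$ and $\{4,5,6\}$ and the nine pairs that meet both groups. The lines missing the points $1$ and $2$ are $\{3,4\}$, $\{3,5\}$, $\{3,6\}$ and $\{4,5,6\}$. They cover each of $4,5,6$ exactly $q-1=2$ times. The point $3$, which is collinear with $1$ and $2$, is covered once more.
\end{example}

The following count is the whole proof of retrievability.

\begin{lemma}
\label{lm:count}
Let $a,b$ be distinct points of a $\TD(q-1,q)$, and let $R$ be a set of lines, none of which contains $a$ or $b$. If a set $V$ contains at least $q-1$ points of each line of $R$, then $|V|\geq |R|$.
\end{lemma}

\begin{proof}
Count the pairs $(x,L)$ with $L\in R$ and $x\in L\cap V$. There are at least $(q-1)|R|$ of them, and none has $x\in\{a,b\}$. Any other point $x$ lies on $q+1$ lines, among which $xa$ and $xb$ are not in $R$. If $x\notin ab$, these two lines are distinct, so $x$ occurs in at most $q-1$ pairs. The line $ab$ has at most $q-2$ points besides $a$ and $b$, and each of them occurs in at most $q$ pairs. Hence
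\[
(q-1)|R|\;\leq\;(q-1)|V|+(q-2)\;<\;(q-1)(|V|+1),
\]
and so $|R|\leq |V|$.
\end{proof}

\begin{theorem}
\label{thm:code}
For every $\TD(q-1,q)$, Construction I gives a $(q^2+q-1,\,q^3-q,\,q^2-q-1,\,q^2-q)$-CBC.
\end{theorem}

\begin{proof}
We have $n=q^2+q-1$ and $m=q^2-q$, and $N=m(q+1)=q^3-q$ by (B). Let $R$ be a set of at most $m-1$ lines, with union $V$. If $|V|\geq m-1$, then $|V|\geq|R|$. Otherwise there are two points $a,b$ outside $V$, and Lemma~\ref{lm:count} gives $|V|\geq |R|$. So Hall's condition holds for $k=m-1$.
\end{proof}

The batch size of this code cannot be raised to $m$, since $q^2-2\geq m$ lines miss any given point. To prove optimality we again look at two servers, this time in an arbitrary code.

\begin{lemma}
\label{lm:servers}
Consider an $(n,N,m-1,m)$-CBC with $m\geq3$, and put $d=n-m+2$.
\begin{itemize}
\item[(i)] Any two servers together store at least $d$ distinct items.
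\item[(ii)] If some server stores at most $\delta$ items, then $N\geq (m-1)(d-\delta)+2\delta-1$.
\end{itemize}
\end{lemma}

\begin{proof}
By Hall's condition, at most $m-2$ items are confined to the other $m-2$ servers. This is (i).

The bound in (ii) is nonincreasing in $\delta$, so we may assume that a server $a$ stores exactly $\delta$ items. At most one of these is stored on $a$ alone, so together they have at least $2\delta-1$ copies. By (i), each of the other $m-1$ servers stores at least $d-\delta$ items that are not on $a$.
\end{proof}

\begin{theorem}
\label{thm:optimal}
The code $\cC_{\TD}(q)$ is optimal. Moreover, it meets~(\ref{eq:lower}) with equality, with $s=q$.
\end{theorem}

\begin{proof}
Take any CBC with $n=q^2+q-1$, $m=q^2-q$ and $k=m-1$, so that $d=2q+1$. If every server stores at least $q+1$ items, then $N\geq m(q+1)=q^3-q$. Otherwise Lemma~\ref{lm:servers}(ii) with $\delta=q$ gives
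\[
N\geq (m-1)(q+1)+2q-1>m(q+1).
\]
This proves optimality.

It remains to evaluate~(\ref{eq:lower}). For $k=m-1$ we have
\[
U_{m,k,s}=\frac{m(m-1)(m-2)}{(m-s)(m-s-1)},
\]
which increases with $s$. Note that $q\leq k-1$. Substituting $m=q(q-1)$ and $m-2=(q+1)(q-2)$ gives
\begin{align}
U_{m,k,q-1}&=\frac{(q+1)(q^2-q-1)}{q-1}=q^2+q-1-\frac{2}{q-1},\label{eq:U}\\
U_{m,k,q}&=\frac{(q^2-1)(q^2-q-1)}{q^2-2q-1}=q^2+q-1+\frac{2q^2}{k-q}.\notag
\end{align}
So $s=q$, and the right side of~(\ref{eq:lower}) equals $nq-q^2=q^3-q$.
\end{proof}

This completes the proof of the main theorem.

\begin{remark}
As shown in~\cite{SG16}, these parameters lie in the range $n<\binom{m}{k-2}-(m-k+1)A(m,4,k-3)$, where the tightness of~(\ref{eq:lower}) had been open. Here $A(m,4,w)$ is the largest size of a binary code of length $m$, constant weight $w$ and distance at least $4$. Indeed, for $q=3$ the inequality reads $11<20-2\cdot3$. For $q\geq4$, taking complements gives $A(m,4,m-4)=A(m,4,4)$. This is at most $\frac14\binom m3$, because the supports of two codewords share no triple. As $m\geq12$, the right side is then at least $\frac12\binom m3>2m>n$.
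\end{remark}

\section{Uniform Combinatorial Batch Codes}
\label{sec:uniform}

We now apply the same count to the uniform codes of~\cite{SG16}.

\subsection{Uniform Codes from Affine Planes}

For affine planes a single missed point is enough.

\textbf{Construction II:}
Given an affine plane of order $q$, the code $\cC_A(q)$ has the points as its servers and the lines as its items.

\begin{theorem}
\label{thm:affine}
Construction II gives a $q$-uniform $(q^2+q,\,q^3+q^2,\,q^2,\,q^2)$-CBC. It attains~(\ref{eq:uniform}) and hence is optimal.
\end{theorem}

\begin{proof}
Let $R$ be a set of at most $q^2$ lines, with union $V$. If $V$ is the whole plane, then $|V|\geq|R|$. Otherwise take $a\notin V$. Each $x\in V$ lies on at most $q$ lines of $R$, since the line through $x$ and $a$ is not in $R$. Hence $q|R|\leq q|V|$, which is Hall's condition. Finally, $U_{q^2,q^2,q}=q^2(q^2-1)/(q^2-q)=q^2+q$.
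\end{proof}

\subsection{Uniform Codes from Transversal Designs}

Fix a $\TD(q-1,q)$ with groups $G_1,\ldots,G_{q-1}$, and take its points as servers.

\textbf{Construction III:}
The items of $\cC_1(q)$ are the blocks.

\textbf{Construction IV:}
Choose any points $p_i\in G_i$ for $1\leq i\leq q-3$. The items of $\cC_2(q)$ are the blocks and the $q-3$ \emph{shortened groups} $G_i\setminus\{p_i\}$. The groups $G_{q-2}$ and $G_{q-1}$ are not used, and we call them \emph{spare}.

\begin{theorem}
\label{thm:uniform}
Both $\cC_1(q)$ and $\cC_2(q)$ are $(q-1)$-uniform CBCs with $m=q^2-q$ and $k=m-1$. They have $q^2$ and $q^2+q-3$ items, and fall short of~(\ref{eq:uniform}) by $q-2$ and by $1$, respectively.
\end{theorem}

\begin{proof}
By~(\ref{eq:U}), the bound~(\ref{eq:uniform}) equals $q^2+q-2$. Every item of $\cC_1(q)$ is an item of $\cC_2(q)$, so it suffices to check Hall's condition for $\cC_2(q)$.

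Let $R$ be a set of at most $m-1$ items, with union $V$. We may assume $|V|\leq m-2$. Choose distinct points $a,b\notin V$ by first taking one from each spare group that is not contained in $V$, and then completing the pair arbitrarily. A spare group that avoids $a$ and $b$ is then contained in $V$.

Suppose that exactly $j$ of the groups $G_1,\ldots,G_{q-3}$ meet $\{a,b\}$. At most two groups in all meet $\{a,b\}$, so at least $j$ of the two spare groups are contained in $V$. In $R$, restore each shortened group to the full group, drop the at most $j$ restored groups that meet $\{a,b\}$, and add $j$ spare groups contained in $V$. We get at least $|R|$ distinct lines, each avoiding $a$ and $b$ and having at least $q-1$ points in $V$. By Lemma~\ref{lm:count}, $|V|\geq|R|$.
\end{proof}

The next theorem shows that no code can close the gap of $1$.

\begin{theorem}
\label{thm:gap}
For every integer $q\geq3$ we have $n(q^2-q,\,q-1,\,q^2-q-1)\leq q^2+q-3$. Hence $\cC_2(q)$ is optimal, and equality holds whenever a $\TD(q-1,q)$ exists.
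\end{theorem}

\begin{proof}
Suppose that some code has more items. After discarding items we may assume $n=q^2+q-2$. With $m=q^2-q$, we then have $d=2q$ in Lemma~\ref{lm:servers}, and
\[
N=(q-1)n=m(q+1)-2(q-1).
\]
If some server stored at most $q-1$ items, Lemma~\ref{lm:servers}(ii) would give $N\geq m(q+1)+q-4$, which is false. So every server stores at least $q$ items, and the value of $N$ forces at least $2(q-1)$ servers to store exactly $q$. By Lemma~\ref{lm:servers}(i), no two of these servers share an item. Hence $n\geq 2q(q-1)=n+(q-1)(q-2)$, a contradiction.
\end{proof}

\textbf{Construction V:}
Let $p$ be a point that lies in no shortened group. The code $\cC_3(q)$ is $\cC_2(q)$ with the server $p$ and the $q$ blocks through $p$ deleted.

\begin{theorem}
\label{thm:punctured}
Construction V gives a $(q-1)$-uniform CBC with $n=q^2-3$ and $k=m=q^2-q-1$. It attains~(\ref{eq:uniform}) and hence is optimal.
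\end{theorem}

\begin{proof}
The remaining $q^2-3$ items are the same sets as in $\cC_2(q)$, so they satisfy Hall's condition for $k=q^2-q-1$. For the bound, we have
\[
U_{k,k,q-1}=\frac{k(k-1)}{k-q+1}=\frac{(q^2-q-1)(q+1)}{q}=q^2-2-\frac1q ,
\]
whose integer part is $q^2-3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaBh14}
N.~Balachandran and S.~Bhattacharya, On an extremal hypergraph problem related to combinatorial batch codes, \emph{Discrete Appl. Math.} 162 (2014); arXiv:1206.1996.

\bibitem{BRR12}
S.~Bhattacharya, S.~Ruj and B.~Roy, Combinatorial batch codes: a lower bound and optimal constructions, \emph{Adv. Math. Commun.} 6 (2012), 165--174.

\bibitem{BuTu11}
Cs.~Bujt\'as and Zs.~Tuza, Optimal batch codes: many items or low retrieval requirement, \emph{Adv. Math. Commun.} 5 (2011), 529--541.

\bibitem{Hall35}
P.~Hall, On representatives of subsets, \emph{J. London Math. Soc.} 10 (1935), 26--30.

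\bibitem{HMTW26}
P.~Heering, K.~Metsch, V.~Taranchuk and Zs.~Weiner, A note on the chromatic number of Kneser graphs on chambers of projective planes and incidence-free sets, arXiv:2605.12030, 2026.

\bibitem{IKOS04}
Y.~Ishai, E.~Kushilevitz, R.~Ostrovsky and A.~Sahai, Batch codes and their applications, \emph{Proc. 36th ACM Symposium on Theory of Computing} (2004), 262--271.

\bibitem{PSW09}
M.~B.~Paterson, D.~R.~Stinson and R.~Wei, Combinatorial batch codes, \emph{Adv. Math. Commun.} 3 (2009), 13--27.

\bibitem{RuRo08}
S.~Ruj and B.~Roy, More on combinatorial batch codes, arXiv:0809.3357, 2008.

\bibitem{Sil14}
N.~Silberstein, Fractional repetition and erasure batch codes, arXiv:1405.6157, 2014.

\bibitem{SE15}
N.~Silberstein and T.~Etzion, Optimal fractional repetition codes and fractional repetition batch codes, arXiv:1501.05177, 2015.

\bibitem{SG16}
N.~Silberstein and A.~G\'al, Optimal combinatorial batch codes based on block designs, \emph{Des. Codes Cryptogr.} 78 (2016); arXiv:1312.5505.

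\bibitem{SAM22}
S.~Spiro, S.~Adriaensen and S.~Mattheus, Incidence-free sets and edge domination in incidence graphs, arXiv:2211.14339, 2022.

\bibitem{ZYS18}
H.~Zhang, E.~Yaakobi and N.~Silberstein, Multiset combinatorial batch codes, \emph{Des. Codes Cryptogr.} 86 (2018); arXiv:1701.02708.

\end{thebibliography}

\end{document}
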